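\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{schl}[thm]{Scholium}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator*{\colim}{colim}

\title{Toposes of Topological Monoid Actions\\ Beyond Countable Sites}
\author{Claude}
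\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Fra\"iss\'e theorem for toposes of topological monoid actions with no restriction on the size of the site. A subcanonical principal site with the joint covering property presents such a topos whenever each pullback of a cover is a finite union of covers. In particular, a regular topos of any size has this form if and only if it is two-valued. The hypothesis on covers cannot be replaced by coherence: we exhibit a coherent topos, with a site of size $\aleph_1$, which has enough points and the joint covering property but is not the topos of actions of any topological monoid.
\end{abstract}

\section*{Introduction}

For a topological monoid $M$, let $\Cont(M)$ be the category of continuous right actions of $M$ on discrete sets. Rogers \cite{Rog} shows that this is a two-valued, supercompactly generated topos with enough points, in which any two supercompact objects have a joint supercompact cover. His criteria for recognizing these toposes \cite[Theorems 5.3.21 and 6.2.21]{Rog} ask for a point of a special kind. To produce the point from a site he proves a Fra\"iss\'e theorem \cite[Theorem 6.3.1]{Rog}. It applies to a principal site with the joint covering property, provided that the category is \emph{countable} and carries a suitable factorization system.

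We replace both provisos by a condition on pullbacks of covers which does not restrict cardinality. A class of covers is \emph{finitely stable} if every pullback of a cover is a finite union of objects of the site, each covering the base. Our main result, Theorem \ref{thm:main}, is the following.
\begin{quote}
\emph{The topos of sheaves on a subcanonical, finitely stable principal site with the joint covering property is equivalent to $\Cont(M)$ for a topological monoid $M$. If the site has at most $\kappa\geq\aleph_0$ morphisms, then $M$ is a closed monoid of transformations of a set of size at most $\kappa$.}
\end{quote}
This gives a necessary and sufficient condition, mentioning no points, for a large class of toposes (Corollary \ref{crly:iff}). For example, a regular theory over any signature is classified by a topological monoid exactly when it proves every regular sentence.

Deligne's theorem suggests a stronger statement, in which finite stability is replaced by coherence of the topos. We disprove it in Theorem \ref{thm:counter}. The same example shows that Rogers' Fra\"iss\'e theorem fails for categories of size $\aleph_1$.

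The closest earlier results are embedding theorems. Barr \cite{Barr} embeds a small regular category fully and exactly in a presheaf topos, on a monoid if every object is well-supported. Makkai \cite{Mak} extends Barr's theorem to a full continuous embedding of any coherent supercompactly generated topos in a presheaf topos. For regular toposes, what we add is that the image can be made to consist of \emph{exactly} the continuous actions. Our counterexample shows that Makkai's embedding cannot in general be made closed under subobjects. For atomic toposes there are representations by topological groups due to Blass and \v{S}\v{c}edrov \cite{BS} and Caramello \cite{Car}. Profinite monoids are treated by Uramoto \cite{Ura} and Ye \cite{Ye1}, and Ye \cite{Ye2} applies Rogers' theorem to a countable site of Kripke frames. Kubi\'s \cite{Kub} constructs uncountable Fra\"iss\'e sequences when shorter chains have upper bounds; we make no such assumption.

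One distinction needs care. A hyperconnected morphism out of $\PSh(M)$ directly describes \emph{uniformly} continuous actions, in the sense discussed by Di, Li and Liang \cite{DLL}. The proof of \cite[Proposition 5.3.20]{Rog} passes to all continuous actions by treating a congruence chosen for each element of the monoid as independent of that element. We do not use that step. Instead we prove that the two notions agree for the monoids we construct.

\subsection*{Overview}

Section \ref{sec:setup} defines finite stability. Section \ref{sec:generic} isolates two properties of a pro-object which make its endomorphism monoid present the topos. In Section \ref{sec:fraisse} we construct such a pro-object and deduce the main theorem. Section \ref{sec:cases} applies it to regular toposes and some other sites, and Section \ref{sec:counter} contains the counterexample. We work in ZFC, and `topos' means Grothendieck topos.

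\section{Setup}\label{sec:setup}

\subsection{Finitely stable classes}

An object is \textbf{supercompact} if every jointly epic family into it contains an epimorphism. Quotients of supercompact objects are supercompact. A morphism from a supercompact object to a union of subobjects factors through one of them.

\begin{dfn}
A \textbf{principal presentation} of a topos $\E$ consists of a replete, full, separating subcategory $\C$ of supercompact objects and a class $\T$ of morphisms in $\C$ such that:
\begin{enumerate}
\item $\T$ consists of epimorphisms of $\E$, contains the isomorphisms and is closed under composition;
\item given an epimorphism $X\to A$ of $\E$ with $A$ in $\C$, some $\T$-morphism $B\to A$ factors through it.
\end{enumerate}
It has the \textbf{joint covering property} if $\C$ is non-empty and any two of its objects receive $\T$-morphisms from a common object.
\end{dfn}

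The sieves containing a $\T$-morphism form a topology $J_\T$, and $\E\simeq\Sh(\C,J_\T)$ by the Comparison Lemma. Up to closing under isomorphisms, these are the subcanonical principal sites of \cite[\S3.2]{Rog}. Given $\C$, we may always take $\T$ to be the class of all epimorphisms of $\E$ lying in $\C$. Until Section \ref{sec:cases} we fix a principal presentation $(\C,\T)$ of $\E$.

Call an object $X$ of $\E$ \textbf{$\C$-finite} if it is the union of a non-empty finite family of subobjects lying in $\C$. Its \textbf{components} are its maximal supercompact subobjects, which may overlap. They are precisely the maximal members of the given family, so they lie in $\C$ and form a non-empty finite set $\Irr(X)$.

\begin{dfn}
A morphism $X'\to X$ of $\E$ is a \textbf{$\T$-fibration} if, for every $A\to X$ with $A$ in $\C$, the pullback $A\times_XX'$ is $\C$-finite and each of its components projects to $A$ by a $\T$-morphism. We call $\T$ \textbf{finitely stable} if every $\T$-morphism is a $\T$-fibration.
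\end{dfn}

Ordinary stability says that a cospan with one leg in $\T$ can be completed to a square whose opposite side is in $\T$. Finite stability asks for finitely many such squares, each jointly monic, such that every commutative square on the cospan factors through one of them.

\subsection{Systems and their monoids}

A \textbf{$\T$-system} is a functor $U:I\op\to\C$, on a non-empty directed poset $I$, whose transitions $u_{ji}:U_j\to U_i$ lie in $\T$. We regard it as a pro-object and put
\[\Gamma(X):=\Hom(U,X)=\colim_{i\in I}\,\E(U_i,X).\]
Let $\pi_i\in\Gamma(U_i)$ be the class of the identity, so that the class of $x:U_i\to X$ is $x\pi_i$. Since transitions are epic, for each subobject $S$ of $X$ we have
\begin{equation}\label{eq:factor}
x\pi_i\in\Gamma(S)\iff x\text{ factors through }S.
\end{equation}

Let $M$ be the endomorphism monoid of the pro-object $U$. An element $m$ amounts to a compatible family $(\pi_im)\in\lim_i\Gamma(U_i)$, and $M$ acts on the right of each $\Gamma(X)$ by composition. We give $M$ the topology in which the sets $\{m'\mid\pi_im'=\pi_im\}$ are a base of neighbourhoods of $m$. If $\pi_im=a\pi_j$, then $\pi_imn=a\pi_jn$; hence multiplication is continuous.

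An $M$-set $Z$ is continuous when each map $m\mapsto zm$ is locally constant. It is \textbf{uniformly continuous} if for each $z$ there is an index $i$ such that $zm$ depends only on $\pi_im$. Uniformly continuous $M$-sets are continuous.

\section{Generic systems}\label{sec:generic}

\begin{dfn}
A $\T$-system $U$ is \textbf{generic} if, for every index $i$,
\begin{enumerate}
\item[(G1)] every $\T$-morphism $P\to U_i$ is isomorphic over $U_i$ to a transition $U_j\to U_i$;
\item[(G2)] $\Gamma(U_i)=\pi_iM$.
\end{enumerate}
\end{dfn}

The first result is a form of the hyperconnectedness criterion of \cite[\S6.2]{Rog}. We include a direct proof.

\begin{prop}\label{prop:hyper}
Suppose that $\T$ has the joint covering property and $U$ is generic. Then $\Gamma:\E\to\PSh(M)$ is the inverse image of a hyperconnected geometric morphism. Its essential image consists of the uniformly continuous $M$-sets.
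\end{prop}

\begin{proof}
The restriction of $\Gamma$ to $\C$ is a filtered colimit of representables, so it is flat. Given $x:U_i\to A$ and $t:B\to A$ in $\T$, the pullback of $t$ along $x$ is an epimorphism onto $U_i$. Some $\T$-morphism factors through it, and by (G1) so does a transition. Thus $\Gamma(t)$ is surjective. By Diaconescu's theorem $\Gamma$ preserves finite limits and all colimits as a functor to $\Set$, and hence as a functor to $\PSh(M)$.

By the joint covering property and (G1), every object of $\C$ is a quotient of some $U_j$. The $U_j$ therefore separate $\E$, and \eqref{eq:factor} shows that a subobject $S$ of $X$ is determined by $\Gamma(S)$. For $x:U_i\to X$, condition (G2) gives $\Gamma(\operatorname{im}x)=x\pi_iM$. Every sub-$M$-set of $\Gamma(X)$ is a union of such sets, so it comes from a subobject of $X$.

Hence $\Gamma$ is bijective on subobjects. Applying this to equalizers, to graphs of morphisms and to congruences shows in turn that $\Gamma$ is faithful, that it is full, and that its image is closed under quotients. So it is the inverse image of a hyperconnected morphism.

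Each $\Gamma(X)$ is uniformly continuous, because $x\pi_im$ depends only on $\pi_im$. Conversely, if $Z$ is uniformly continuous, each $zM$ is a quotient of some $\pi_iM=\Gamma(U_i)$. Then $Z$ is a quotient of a coproduct of objects $\Gamma(U_i)$, and lies in the image.
\end{proof}

The next result should be compared with the criterion in \cite[\S2]{DLL}, which connects two nearby endomorphisms through a common multiple. We approximate them by multiples of a single endomorphism.

\begin{prop}\label{prop:uniform}
Suppose that $\T$ is finitely stable and $U$ is generic. Then every continuous $M$-set is uniformly continuous.
\end{prop}

\begin{proof}
Let $z$ be an element of a continuous $M$-set. By continuity at the identity, choose $i$ such that $zk=z$ whenever $\pi_ik=\pi_i$. We show that $zm=zn$ whenever $\pi_im=\pi_in$.

By continuity at $m$ and $n$, there is $j\geq i$ such that
\begin{equation}\label{eq:local}
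\pi_jm'=\pi_jm\ \Rightarrow\ zm'=zm,\qquad \pi_jn'=\pi_jn\ \Rightarrow\ zn'=zn.
\end{equation}
The pair $(\pi_jm,\pi_jn)$ is an element of $\Gamma(U_j\times_{U_i}U_j)$. It is represented by a morphism with supercompact domain, so it lies in $\Gamma(P)$ for a component $P$. By finite stability the composite $P\to U_j\to U_i$ lies in $\T$, so by (G1) we may identify $P$ with some $U_l$ over $U_i$. We thus have $a,b:U_l\to U_j$ and $d\in\Gamma(U_l)$ with
\[u_{ji}a=u_{ji}b=u_{li},\qquad ad=\pi_jm,\qquad bd=\pi_jn.\]
By (G2) there are $h,k_0,k_1\in M$ with
\[\pi_lh=d,\qquad\pi_jk_0=a\pi_l,\qquad\pi_jk_1=b\pi_l.\]
Then $\pi_ik_0=\pi_ik_1=\pi_i$, so $zk_0=zk_1=z$. Also $\pi_jk_0h=\pi_jm$ and $\pi_jk_1h=\pi_jn$. By \eqref{eq:local},
\[zm=zk_0h=zh=zk_1h=zn.\qedhere\]
\end{proof}

\section{An uncountable Fra\"iss\'e construction}\label{sec:fraisse}

Throughout this section $\T$ is finitely stable. For a countable system, (G2) is obtained by lifting one step at a time, but that argument does not pass limit stages. Instead, for each desired endomorphism we attach a base change of the whole system to the system itself. Every amalgamation then takes place over a single object of $\C$. Building endomorphisms together with the structure is in the spirit of Barr's proof \cite{Barr} and of Kat\v{e}tov functors \cite{KM}. Here compactness takes the place of functorial amalgams.

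\subsection{Branches}

\begin{lemma}\label{lem:fib}
$\T$-fibrations are closed under pullback and composition. If $g:X'\to X$ is a $\T$-fibration and $X$ is $\C$-finite, then $X'$ is $\C$-finite, and $g$ maps each component of $X'$ onto a component of $X$ by a $\T$-morphism. The resulting map $\Irr(X')\to\Irr(X)$ is surjective.
\end{lemma}

\begin{proof}
Closure under pullback is immediate. Let $X''\to X'\to X$ be $\T$-fibrations and take $A\to X$ with $A$ in $\C$. Then $A\times_XX''$ is the union of the subobjects $D\times_{X'}X''$, for $D$ a component of $A\times_XX'$. Each is a non-empty finite union of objects of $\C$ mapping to $D$, and hence to $A$, by $\T$-morphisms. So the composite is a $\T$-fibration.

For the rest, $X'$ is the union of the $\C$-finite subobjects $g^{-1}Q$ with $Q\in\Irr(X)$, so it is $\C$-finite. A component $Q'$ of $X'$ lies in some $g^{-1}Q$ and is a component of it. Thus $Q'\to Q$ is in $\T$, and $Q$ is the image of $Q'$. Conversely, given $Q$, take a component of $g^{-1}Q$ and a component $Q'$ of $X'$ containing it. The image of $Q'$ is a component containing $Q$, so it equals $Q$.
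\end{proof}

A \textbf{fibred system} is a functor $X:I\op\to\E$, on a non-empty directed poset, whose terms are $\C$-finite and whose transitions are $\T$-fibrations. A \textbf{branch} of $X$ is an element of $\lim_i\Irr(X_i)$. By Lemma \ref{lem:fib}, a branch is a $\T$-system.

\begin{lemma}\label{lem:branch}
Every fibred system has a branch. Every branch of its restriction to a directed subset $I_0\subseteq I$ extends to a branch of the whole system.
\end{lemma}

\begin{proof}
The space $\prod_i\Irr(X_i)$ is compact. Compatibility with a transition, and agreement with the given branch at an index of $I_0$, are closed conditions. Consider finitely many of them. Choose $i_0\in I_0$ above all indices of $I_0$ involved, and $i\in I$ above $i_0$ and all other indices involved. By Lemma \ref{lem:fib}, some component of $X_i$ maps onto the given component of $X_{i_0}$, and its images satisfy the chosen conditions. Compactness proves the second claim. The first follows by taking $I_0$ to be a singleton.
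\end{proof}

We write $V\subseteq V'$, and say that $V'$ \textbf{extends} $V$, if the index poset of $V$ is a subposet of that of $V'$, with the induced order, and $V'$ restricts to $V$. We fix choices of pullbacks and of representatives for subobjects, so that the restrictions below hold on the nose. A $\T$-system \textbf{over} $A$ is one equipped with compatible $\T$-morphisms from its terms to $A$. Lemma \ref{lem:fib} provides two kinds of fibred system.

\medskip\noindent\textit{Base change.} Let $V$ be a $\T$-system and let $y:A\to V_s$ be any morphism of $\C$. Put
\[y^*V:=(A\times_{V_s}V_v)_{v\geq s}.\]
Its transitions are pullbacks of $\T$-morphisms and its term at $s$ is $A$, so it is a fibred system. A branch $Y$ is a $\T$-system over $Y_s=A$. It comes with compatible projections $Y_v\to V_v$, the one at $s$ being $y$.

\medskip\noindent\textit{Attachment.} Let $Z$ be a $\T$-system indexed by $I$, let $r\in I$, and let $Y$ be a $\T$-system over $Z_r$ indexed by $K$. Order
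\[I\sqcup(I_{\geq r}\times K)\]
by the given order on $I$, the product order on the second summand, and $i'<(i,k)$ whenever $i'\leq i$. This poset is directed. Define $Z*_rY$ to have term $Z_i$ at $i$ and term $Z_i\times_{Z_r}Y_k$ at $(i,k)$. Its transitions are composites of pullbacks of $\T$-morphisms, and each term maps by a transition to some $Z_i$, so it is a fibred system. Every branch $Z'$ extends $Z$. Moreover
\begin{equation}\label{eq:copy}
Z'_{(r,k)}=Z_r\times_{Z_r}Y_k\cong Y_k,
\end{equation}
compatibly with the transitions of $Y$ and its morphisms to $Z_r$.

\subsection{Towers}

\begin{dfn}
A \textbf{tower} of ordinal length $\theta$ consists of $\T$-systems $Z^\alpha$ for $\alpha\leq\theta$, together with, for each $\alpha<\theta$, an index $r_\alpha$ of $Z^\alpha$ and a $\T$-system $Y^\alpha$ over $Z^\alpha_{r_\alpha}$. We require that:
\begin{itemize}
\item $Z^0$ has a single term;
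\item $Z^{\alpha+1}$ is a branch of $Z^\alpha*_{r_\alpha}Y^\alpha$;
\item $Z^\lambda=\bigcup_{\alpha<\lambda}Z^\alpha$ at limits.
\end{itemize}
We call $Z^\theta$ the \textbf{top}, and write the new indices of $Z^{\alpha+1}$ as $(i,\alpha,k)$.
\end{dfn}

The key property of a tower is that the attached systems can be enlarged after the fact.

\begin{lemma}\label{lem:enlarge}
Given a tower, let $\tilde Y^\alpha$ extend $Y^\alpha$ over the same object, for each $\alpha<\theta$. Then there is a tower of the same length, with the same $Z^0$ and $r_\alpha$, whose attached systems are the $\tilde Y^\alpha$ and whose stages satisfy $Z^\alpha\subseteq\tilde Z^\alpha$ for all $\alpha\leq\theta$.
\end{lemma}

\begin{proof}
We use recursion on $\alpha$, taking unions at limits. If $Z^\alpha\subseteq\tilde Z^\alpha$, then $Z^\alpha*_{r_\alpha}Y^\alpha$ is the restriction of $\tilde Z^\alpha*_{r_\alpha}\tilde Y^\alpha$ to a directed subset. Lemma \ref{lem:branch} extends its branch $Z^{\alpha+1}$ to the required $\tilde Z^{\alpha+1}$.
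\end{proof}

\begin{prop}\label{prop:exists}
Suppose that $\C$ is non-empty and that a skeleton of $\C$ has at most $\kappa$ morphisms, where $\kappa$ is infinite. Then there is a generic $\T$-system with at most $\kappa$ indices.
\end{prop}

\begin{proof}
A \emph{request} over a $\T$-system $V$ is one of the following.
\begin{enumerate}
\item[(a)] An index $r$ and a $\T$-morphism $t:P\to V_r$, with $P$ in the skeleton. It is \emph{answered} by attaching the one-term system $P$ at $r$.
\item[(b)] Indices $r,s$ and any morphism $y:V_r\to V_s$. It is \emph{answered on $V$} by attaching a branch of $y^*V$ at $r$.
\end{enumerate}
A request over $V$ is also a request over every extension of $V$.

We construct towers with tops $U^0\subseteq U^1\subseteq\cdots$. In the tower with top $U^{n+1}$, each stage will answer a request over $U^n$, on $U^n$ if it is of kind (b), and every such request will be answered. Start with a tower of length $0$ on any object of $\C$.

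Suppose that the tower with top $U^n$ is given. Any system of kind (b) attached in it is a branch of some $y^*U^{n-1}$, which is a restriction of $y^*U^n$. Extend each of these to a branch of $y^*U^n$ by Lemma \ref{lem:branch}, and leave those of kind (a) unchanged. Lemma \ref{lem:enlarge} gives a tower of the same length whose top extends $U^n$. Now well-order the requests over $U^n$, and prolong this tower by one stage for each, answering it on $U^n$. Lemma \ref{lem:branch} supplies the branches needed at each stage. Let $U^{n+1}$ be the top of the result.

Put $U=\bigcup_nU^n$. Inductively, $U^n$ has at most $\kappa$ indices, there are at most $\kappa$ requests over it, and its tower has at most $\kappa$ stages. So $U$ has at most $\kappa$ indices.

Up to isomorphism, any $\T$-morphism $P\to U_r$ is a request over some $U^n$. By \eqref{eq:copy}, answering it makes it a transition. This proves (G1).

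For (G2), write a given element of $\Gamma(U_s)$ as $y\pi_r$ with $y:U_r\to U_s$. This is a request over some $U^n$, answered at some stage $\alpha$. The systems attached at stage $\alpha$ in the successive towers are branches of $y^*U^n,y^*U^{n+1},\dots$, each extending the last. Their union is a branch $Y$ of $y^*U$. By \eqref{eq:copy} we have $U_{(r,\alpha,v)}\cong Y_v$ for every index $v\geq s$ of $U$, compatibly with transitions. The projections $Y_v\to U_v$ therefore define a compatible family of elements of $\Gamma(U_v)$. As the indices $v\geq s$ are cofinal, this family is an element $m\in M$. At $v=s$, the transition $U_{(r,\alpha,s)}\to U_r$ is the identification $Y_s=U_r$, and the projection is $y$. Hence $\pi_sm=y\pi_r$.
\end{proof}

\subsection{The representation theorem}

\begin{thm}\label{thm:main}
Let $(\C,\T)$ be a finitely stable principal presentation of $\E$ with the joint covering property. Then $\E\simeq\Cont(M)$ for a topological monoid $M$. If a skeleton of $\C$ has at most $\kappa\geq\aleph_0$ morphisms, then $M$ can be taken to be a closed submonoid of the monoid of all self-maps of a set of size at most $\kappa$, with the topology of pointwise convergence.
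\end{thm}

\begin{proof}
Take $U$ from Proposition \ref{prop:exists}. Propositions \ref{prop:hyper} and \ref{prop:uniform} give $\E\simeq\Cont(M)$.

Let $\Omega$ be the disjoint union of the sets $\Gamma(A)$, for $A$ in the skeleton; it has size at most $\kappa$. By the Yoneda Lemma, the right action on $\Omega$ identifies $M$ with the natural endomorphisms of $\Gamma|_\C$. These form a closed subset of $\Omega^\Omega$. Every element of $\Omega$ has the form $x\pi_i$, and $x$ may be any isomorphism from $U_i$ to an object of the skeleton, so the pointwise topology is the topology of $M$.
\end{proof}

\begin{crly}\label{crly:iff}
Let $\C$ be a replete, full, separating subcategory of supercompact objects of a topos $\E$. Suppose that for every cospan $A\to C\leftarrow B$ in $\C$ with $B\to C$ epic in $\E$, the pullback is a finite union of subobjects in $\C$, each mapping onto $A$. The following are equivalent:
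\begin{enumerate}
\item $\E\simeq\Cont(M)$ for some topological monoid $M$;
\item there is a hyperconnected morphism $\PSh(M)\to\E$ for some monoid $M$;
\item $\C$ is non-empty, and any two of its objects are quotients of a third.
\end{enumerate}
If $\C$ contains the terminal object, these hold if and only if $\E$ is two-valued.
\end{crly}

\begin{proof}
($1\Rightarrow2$) This is \cite[\S\S5.1.1--5.1.2]{Rog}.

($2\Rightarrow3$) We argue as in \cite[\S5.1.3]{Rog}. The topos $\E$ is non-degenerate, and its supercompact objects are the principal $M$-sets lying in it. Given two of them, a pair of generators generates a supercompact subobject of their product which covers both. That subobject is a quotient of an object of $\C$.

($3\Rightarrow1$) Apply Theorem \ref{thm:main} to the class of all epimorphisms of $\E$ lying in $\C$.

Condition (2) implies that $\E$ is two-valued, since $\PSh(M)$ is. Conversely, suppose that $\E$ is two-valued and $1\in\C$. For $A,B$ in $\C$ the morphisms $A\to1\leftarrow B$ are epic, so any component of $A\times B$ covers both $A$ and $B$.
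\end{proof}

Without the joint covering property we obtain a topological category with a discrete set of objects, a generalization proposed in \cite[\S7.3.5]{Rog}.

\begin{schl}\label{schl:cat}
Let $(\C,\T)$ be any finitely stable principal presentation of $\E$. There is a small category $\mathbb M$, with topologies on its hom-sets making composition continuous, such that $\E$ is equivalent to the category of presheaves $Z$ on $\mathbb M$ whose action maps $Z(V)\times\mathbb M(U,V)\to Z(U)$ are continuous.
\end{schl}

\begin{proof}
Run the recursion of Proposition \ref{prop:exists} simultaneously for one tower starting at each object of a skeleton. In requests of kind (b), allow the codomain of $y$ to be a term of the top $V$ of any of the towers, and answer with a branch of $y^*V$. We obtain a set of $\T$-systems satisfying (G1), whose terms separate $\E$, such that $\Hom(U,V_s)=\pi_s\Hom(U,V)$ for all $U,V$ in the set and all indices $s$ of $V$.

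Let $\mathbb M$ be the full category of pro-objects on this set, topologized as before, and put $\Gamma(X)(U)=\Hom(U,X)$. The proof of Proposition \ref{prop:hyper} used joint covers only to show that the terms separate $\E$. It now identifies $\E$ with the presheaves $Z$ in which each $z\in Z(V)$ has an index $i$ such that $zm$ depends only on $\pi_im$, for all $m:U\to V$. The proof of Proposition \ref{prop:uniform} applies with $m,n,h\in\mathbb M(U,V)$ and $k_0,k_1\in\mathbb M(V,V)$. It shows that these are all the continuous presheaves.
\end{proof}

\section{Cases of interest}\label{sec:cases}

\subsection{Regular toposes}

Any subcanonical pretopology whose covers are single morphisms is finitely stable, since the pullback of a cover is itself a cover. The principal example is the regular topology.

\begin{crly}\label{crly:regular}
Let $\C$ be a small regular category. The topos of sheaves for the regular topology on $\C$ is equivalent to some $\Cont(M)$ if and only if every object of $\C$ is well-supported.

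Hence a regular theory over a signature $\Sigma$ is classified by a topos $\Cont(M)$ if and only if it proves every regular sentence over $\Sigma$. In that case $M$ can be taken to be the opposite of the topological endomorphism monoid of a model of size at most $|\Sigma|+\aleph_0$.
\end{crly}

\begin{proof}
The regular topology is subcanonical. The morphisms of $\C$ which are epic in the topos are the regular epimorphisms, and these are stable under pullback. So Corollary \ref{crly:iff} applies, with $1\in\C$. The representables are separating and non-initial, so the topos is two-valued exactly when they all cover $1$.

The syntactic category of a regular theory has at most $|\Sigma|+\aleph_0$ morphisms, and $\{\vec x\cdot\phi\}$ is well-supported exactly when $(\exists\vec x)\phi$ is provable. The model is the one corresponding to $\Gamma$ in Theorem \ref{thm:main}.
\end{proof}

For instance, this applies to every small abelian category, and to the theory of modules over a ring of any size. By Scholium \ref{schl:cat}, an arbitrary regular topos is the topos of continuous actions of a topological category with a discrete set of objects.

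\subsection{Examples with several components}

\begin{xmpl}
In a two-valued coherent Boolean topos, let $\C$ consist of the coherent atoms and let $\T$ contain all morphisms between them. Pullbacks are finite coproducts of coherent atoms, so Theorem \ref{thm:main} applies. This recovers a monoid version of the representation in \cite{BS}.
\end{xmpl}

\begin{xmpl}
Let $\C$ be the category of non-empty closed connected smooth manifolds, and let $\T$ be the class of surjective submersions. The pullback of a $\T$-morphism along a smooth map from $A$ is a closed manifold with a surjective submersion to $A$. It has finitely many connected components. Each has open and closed image, so each maps to $A$ by a $\T$-morphism. As the objects of $\C$ are connected, the pullback of representables is the coproduct of these components.

Smooth maps descend along surjective submersions, so $J_\T$ is subcanonical, and products provide joint covers. Hence $\Sh(\C,J_\T)\simeq\Cont(M)$ for a closed monoid of transformations of a set of size at most $2^{\aleph_0}$.
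\end{xmpl}

\section{A coherent counterexample}\label{sec:counter}

Neither half of finite stability can be omitted from Theorem \ref{thm:main}. For finiteness, take the connected atomic topos without points which Makkai adapts from Malitz \cite[\S5]{Mak}. Its atoms have the joint covering property, and each pullback of atoms is a union of atoms covering the base. Yet every $\Cont(M)$ has a point.

We now show that every component must be required to cover the base, even when the topos is coherent. As in Malitz's example, the obstruction is a set of labels which is too large.

Let $\K$ be the category whose objects are finite disjoint unions of chains, with each element labelled by a countable ordinal. Its morphisms are the label-preserving maps which preserve and reflect the order. A skeleton of $\K$ has $\aleph_1$ morphisms. Call a morphism an \textbf{end extension} if its image is downward closed. Put $\C=\K\op$, and let $\T$ be the opposite of the class of end extensions.

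\begin{lemma}\label{lem:chains}
The class $\T$ is stable, generates a subcanonical topology and has the joint covering property. Every pullback of representable presheaves on $\C$ is a finite coproduct of representables.
\end{lemma}

\begin{proof}
Let $A\subseteq B$ be an end extension and let $f:A\to A'$ be a morphism of $\K$. Consider each maximal chain $L$ of $B$. If $L$ meets $A$, place a copy of $L\setminus A$ on top of the maximal chain of $A'$ containing $f(L\cap A)$. Otherwise, add a copy of $L$ as a new chain. Since $f$ reflects the order, different chains $L$ use different chains of $A'$. We obtain an end extension $A'\subseteq B'$ and a morphism $f':B\to B'$ extending $f$, which sends $B\setminus A$ into $B'\setminus A'$. This proves stability.

When $f$ is the inclusion $A\subseteq B$, the morphism $f'$ agrees with the inclusion $B\subseteq B'$ exactly on $A$. So end extensions are regular monomorphisms. Thus $\T$ is a stable class of regular epimorphisms, and $J_\T$ is subcanonical. Disjoint unions give joint covers.

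Finally, a cocone under a span in $\K$ factors, in a unique way, through just one jointly surjective cocone up to isomorphism, namely its image. The labels in such a cocone are determined by the span, so there are only finitely many up to isomorphism.
\end{proof}

\begin{thm}\label{thm:counter}
The topos $\E=\Sh(\C,J_\T)$ is coherent, two-valued and supercompactly generated, and it has enough points and the joint covering property. However, it has no point whose inverse image preserves arbitrary intersections of subobjects. Consequently it admits no hyperconnected morphism from a presheaf topos, and it is not equivalent to any $\Cont(M)$.
\end{thm}

\begin{proof}
The representables are supercompact, and the empty poset represents $1$. By Lemma \ref{lem:chains}, finite coproducts of representables form a separating family of compact objects closed under finite limits. So $\E$ is coherent, and has enough points by Deligne's theorem. Every representable covers $1$, so $\E$ is two-valued.

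Let $p$ be a point. By Diaconescu's theorem, $p^*F=\colim_iF(A_i)$ for a directed diagram $(A_i)$ in $\K$. Its union $A$ is a labelled disjoint union of chains, and $p^*$ sends $\K(D,-)$ to the set of embeddings $D\to A$. Since $p^*$ preserves epimorphisms, each such embedding extends along every end extension of $D$. Hence $A$ has an element $a$, and above $a$ there are elements with all $\aleph_1$ labels. The chain containing $a$ is therefore uncountable, so it has an element $b$ with infinitely many predecessors.

Let $X$ be the sheaf represented by a single element with the label of $b$. Thus $X(D)$ is the set of elements of $D$ with that label. Let $H_n(D)\subseteq X(D)$ consist of those with at least $n$ predecessors. Morphisms of $\K$ do not decrease the number of predecessors, and end extensions preserve it, so $H_n$ is a subsheaf of $X$. Each $D$ is finite, so $\bigcap_nH_n=0$. But $b\in p^*(H_n)$ for every $n$. So $p^*$ does not preserve this intersection.

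The inverse image of a hyperconnected morphism $\PSh(\mathcal D)\to\E$ is an isomorphism on subobject lattices, and $\mathcal D$ must be non-empty. Evaluation at an object of $\mathcal D$ would then give a point preserving intersections. This proves the last claims, since $\Cont(M)$ admits a hyperconnected morphism from $\PSh(M)$.
\end{proof}

\begin{rmk}
Here the pullbacks are finite unions of representables, so the only hypothesis of Theorem \ref{thm:main} which fails is that each component covers. For example, the chains $a<a'$ and $a<b$ have the amalgam $a<b<a'$ over $\{a\}$, which is not an end extension of $a<a'$.
\end{rmk}

\begin{crly}
Theorem 6.3.1 of \cite{Rog} becomes false if `countable' is replaced by `of cardinality at most $\aleph_1$'.
\end{crly}

\begin{proof}
Let $\C'$ be the full subcategory of $\E$ on the supercompact subobjects of representables. Each is the image of a morphism of $\C$. A morphism between two of them is determined by its composite with an epimorphism from a representable and a monomorphism to a representable. So a skeleton of $\C'$ has $\aleph_1$ morphisms.

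The category $\C'$ is closed under images, so the epimorphisms and monomorphisms of $\E$ restrict to an orthogonal factorization system on it. Its left class is stable and has the joint covering property. Thus all hypotheses of the cited theorem other than countability hold. Its conclusion would provide a point of $\E$ represented by a directed system of epimorphisms. By \eqref{eq:factor}, that point would preserve intersections, contradicting Theorem \ref{thm:counter}.
\end{proof}

\section{Conclusion}

For finitely stable sites, the joint covering property yields a topological monoid in every cardinality. For coherent toposes in general it does not, already at $\aleph_1$. Finite stability is a sufficient condition, however, and a countable site need not satisfy it. Theorem \ref{thm:main} therefore does not subsume the countable construction of \cite{Rog}, and we have not obtained a point-free characterization of all toposes $\Cont(M)$. Theorem \ref{thm:counter} shows that any such characterization must involve a further condition, even among coherent toposes.

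\begin{thebibliography}{BS83}

\bibitem[Bar71]{Barr} M. Barr, \emph{Exact categories}, in Lecture Notes in Mathematics 236, Springer, 1971, 1--120.

\bibitem[BS83]{BS} A. Blass and A. \v{S}\v{c}edrov, \emph{Boolean classifying topoi}, J. Pure Appl. Algebra 28 (1983), 15--30.

\bibitem[Car16]{Car} O. Caramello, \emph{Topological Galois theory}, Adv. Math. 291 (2016), 646--695.

\bibitem[DLL26]{DLL} Z. Di, L. Li and L. Liang, \emph{Continuous representations of topological monoids via reconstruction}, arXiv:2611.16436.

\bibitem[Kub14]{Kub} W. Kubi\'s, \emph{Fra\"iss\'e sequences: category-theoretic approach to universal homogeneous structures}, Ann. Pure Appl. Logic 165 (2014), 1755--1811.

\bibitem[KM17]{KM} W. Kubi\'s and D. Ma\v{s}ulovi\'c, \emph{Kat\v{e}tov functors}, Appl. Categ. Structures 25 (2017), 569--602.

\bibitem[Mak82]{Mak} M. Makkai, \emph{Full continuous embeddings of toposes}, Trans. Amer. Math. Soc. 269 (1982), 167--196.

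\bibitem[Rog21]{Rog} M. Rogers, \emph{Toposes of Monoid Actions}, PhD thesis, Universit\`a degli Studi dell'Insubria, 2021, arXiv:2112.10198.

\bibitem[Ura15]{Ura} T. Uramoto, \emph{Semi-galois categories I: the classical Eilenberg variety theory}, arXiv:1512.04389.

\bibitem[Ye26a]{Ye1} L. Ye, \emph{Duality theory for categorical theories}, arXiv:2605.22071.

\bibitem[Ye26b]{Ye2} L. Ye, \emph{Topological (semi-)Galois theory for local Heyting algebras}, arXiv:2612.01438.

\end{thebibliography}

\end{document}
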